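\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\kr}{kr}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}

\title{Decoding Cyclic Codes up to the Roos Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

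\begin{document}
\maketitle

\begin{abstract}
A lower bound on the minimum distance of a code guarantees that a certain number of errors can be corrected, but it does not say how. The BCH and Hartmann--Tzeng bounds for cyclic codes come with polynomial-time decoders. Their common generalization, the Roos bound of 1983, has had efficient decoders only in special cases.

We give a randomized decoder for every instance of the classical Roos bound. If the bound is $\Delta$, the decoder corrects $(1-\varepsilon)\Delta/2$ adversarial errors in polynomial time for every fixed $\varepsilon>0$, and the full $\lfloor(\Delta-1)/2\rfloor$ errors in quasi-polynomial time. It also allows the inner BCH code of the Roos construction to be replaced by the dual of a balanced Schur product of arbitrary linear codes.

Errors of small weight are located by the alternating contractions that Sivan recently used for tensor decomposition. Errors of large weight are located by a biased random walk on spaces of polynomials, started at the kernel of the syndrome.
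\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

Let $\F$ be a finite field containing a primitive $n$-th root of unity $\zeta$. A set $T\subseteq\mathbb Z_n$, called the \emph{defining set}, determines the cyclic code
\[
\cC(T)=\Big\{c\in\F^n:\ \sum_{e=1}^n c_e\zeta^{ei}=0\ \text{ for all } i\in T\Big\}.
\]
Every cyclic code whose length is coprime to the characteristic is a subfield subcode of some $\cC(T)$, and so inherits its distance bounds and its decoders.

The standard way to bound the distance of $\cC(T)$ is to find an arithmetic pattern in $T$. Let $i_1,i_2$ be units modulo $n$, let $b\ge1$, and suppose that for some $i_0$ and some nonempty set $M$,
\begin{equation}
\label{eq:classical}
T\supseteq\{i_0+i_1i+i_2j:\ i\in M,\ 0\le j<b\},
\qquad
M\subseteq\{0,1,\dots,|M|+b-2\}.
\end{equation}
Roos \cite{Roos} proved that every nonzero codeword then has weight at least $\Delta=|M|+b$. When $M$ is a single point this is the BCH bound, and when $M$ is an interval it is the bound of Hartmann and Tzeng \cite{HT}. The content of Roos's theorem is that $M$ may have as many as $b-1$ holes, in arbitrary places.

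The holes cost nothing in distance, but they obstruct decoding. BCH codes have been decodable up to half their designed distance since Peterson \cite{Peterson}. Feng and Tzeng \cite{FT89,FT91} reached the Hartmann--Tzeng bound, and special cases of the Roos bound, by multisequence shift-register synthesis. The error-locating pairs of Pellikaan \cite{Pellikaan} and of Duursma and K\"otter \cite{DK} apply to \eqref{eq:classical}, but the pair supplied by the pattern is only guaranteed to locate up to $b$ errors, and $\Delta/2$ can be far larger than $b$. Majority voting \cite{FT94}, Gr\"obner bases \cite{ABF} and power error-locating pairs \cite{CP} go further on many codes. None of them is known to combine a good running time with a worst-case guarantee for all patterns \eqref{eq:classical}. One can always correct $t<\Delta/2$ errors by guessing $b-1$ missing syndromes or $t-b$ error positions, at a cost exponential in $\min\{b,t-b\}$. To our knowledge, the following question has stood since this line of work began.
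\begin{center}
\emph{Can every cyclic code be decoded efficiently up to half its Roos bound?}
\end{center}

We show that polynomial time suffices for any fixed fraction $1-\varepsilon$ of this radius, and that quasi-polynomial time suffices for all of it. We do not obtain polynomial time at the exact radius in general. We obtain it when $t\le b$, and when $\Delta\le 2^{O(\sqrt{\log n})}$.

Our starting point is that a syndrome is a tensor with one rank-one term for each error. Sivan \cite{Sivan} decomposes tensors under the Kruskal and Lovitz--Petrov conditions \cite{Kruskal,LP} by turning every term into a skew-symmetric matrix of rank two, and then working inside the kernel of the sum of these matrices. Syndromes of Roos codes need not satisfy either condition. We show that the alternating construction still locates errors of weight at most $b$, and we develop a new way of working inside a kernel for errors of larger weight.

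\subsection{Main results}

Cyclicity plays no role in the proofs, so we work with linear codes, as in \cite{vLW,DP}. Write $\cP_\ell$ for the space of polynomials in $\F[x]$ of degree less than $\ell$. The \emph{Kruskal rank} $\kr(\cB)$ of a linear code $\cB\subseteq\F^n$ is the largest $k$ such that $\cB$ takes arbitrary values on every set of $k$ positions. The \emph{Schur product} $\cB_1*\dots*\cB_m$ is the span of all coordinatewise products of one word from each factor.

\begin{definition}[Roos presentation]
\label{def:roos}
A Roos presentation consists of distinct points $\beta_1,\dots,\beta_n\in\F$, a finite-dimensional space $\cA\subseteq\F[x]$ with no common zero among these points, and codes $\cB_1,\dots,\cB_m\subseteq\F^n$, $m\ge1$, with integers $0\le\kappa_j<\kr(\cB_j)$. Putting
\[
b=1+\sum_{j=1}^m\kappa_j,\qquad N=\dim\cA+b-1,
\]
we require $N<n$ and
\begin{equation}
\label{eq:roos}
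\cA\subseteq\cP_N,\qquad \kappa_j\le N/2\quad\text{for every }j.
\tag{Roos}
\end{equation}
With $\cB=\cB_1*\dots*\cB_m$, the presented code is
\[
\cC=\Big\{c\in\F^n:\ \sum_{e=1}^n c_ef(\beta_e)g_e=0\ \text{ for all } f\in\cA,\ g\in\cB\Big\},
\]
and its designed distance is $\Delta=N+1$.
\end{definition}

We call $\cB^\perp$ the \emph{inner code}. The first half of \eqref{eq:roos} says that $\cA$ has codimension $b-1$ in $\cP_N$, which corresponds to the holes of $M$. The second half says that no factor $\cB_j$ dominates. Some such condition is needed, since with $m=1$ and $\cA=\cP_1$ every linear code would otherwise be included. It is automatic for \eqref{eq:classical}.

\paragraph{Computational model.}
The input is a presentation and a received word. We count operations in $\F$, and allow the algorithm to sample uniform field elements and uniform integers from an interval. The error is adversarial, and probabilities refer only to the choices of the algorithm.

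\begin{theorem}[Main theorem]
\label{thm:main}
Let $\cC$ have a Roos presentation with designed distance $\Delta$, and let $t<\Delta/2$. There is a randomized algorithm that, given a word at distance at most $t$ from $\cC$, finds the nearest codeword with probability at least $1/2$ and otherwise reports failure. Its running time is
\[
\operatorname{poly}(n,m)\cdot\Delta^{O(J)},
\qquad
J=\Big\lceil\log_2\frac{\Delta}{\Delta-2t}\Big\rceil .
\]
If $t\le b$, the running time is $\operatorname{poly}(n,m)$.
\end{theorem}

Proposition~\ref{prop:cyclic} converts defining sets into presentations, and gives the following two consequences.

\begin{corollary}[Roos decoding]
\label{cor:roos}
A cyclic code satisfying \eqref{eq:classical}, with $\Delta=|M|+b$, can be decoded from $(1-\varepsilon)\Delta/2$ errors in randomized time $n^{O(\log(2/\varepsilon))}$ for every $0<\varepsilon\le1$. It can be decoded from $\lfloor(\Delta-1)/2\rfloor$ errors in randomized time $\operatorname{poly}(n)\cdot\Delta^{O(\log\Delta)}$.
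\end{corollary}

The second consequence assumes no arithmetic progression in $T$, and no decoder for the summands.

\begin{corollary}[Sumset decoding]
\label{cor:sumset}
Let $T\supseteq T_1+\dots+T_m$, where $\cC(T_j)$ has minimum distance at least $\kappa_j+2\ge2$, and put $\Delta=2+\sum_j\kappa_j$. If every $\kappa_j<\Delta/2$, then $\cC(T)$ can be decoded from $\lfloor(\Delta-1)/2\rfloor$ errors in randomized time $\operatorname{poly}(n,m)$.
\end{corollary}

\paragraph{Relation to the alternating method.}
The alternating contraction, and the use of Lov\'asz's theorem \cite{Lovasz} to pass from rank inequalities on subsets to a direct sum, are taken from \cite{Sivan}. See also \cite{RW} for Lov\'asz's theorem applied to skew-symmetric matrices of rank two, and \cite{BL} for a Kruskal theorem on alternating tensors. We use these tools for errors of weight at most $b$, where they let us handle arbitrary factors $\cB_j$. If the inner code is a BCH code, shift-register synthesis \cite{FT91} could take their place in that range. The random walk used for heavier errors does not appear in \cite{Sivan}, and is the main new ingredient. Section~\ref{sec:digest} compares the two methods and names the antecedents of the walk.

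\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:light} and~\ref{sec:heavy} decode errors of weight at most $b$ and more than $b$, respectively, and the latter proves Theorem~\ref{thm:main}. They rely on an erasure step, given in Section~\ref{sec:finish}, and on the distance bound, reproved in Section~\ref{sec:unique}. Section~\ref{sec:digest} is an informal overview. The Appendix proves Lov\'asz's theorem in every characteristic and treats cyclic codes.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
We identify a position $e\in[n]$ with the point $\beta_e$. Thus a polynomial may vanish on a set $S\subseteq[n]$, and $\cA|_S$ and $\cB|_S$ denote the spaces of value vectors on $S$. We put $\Lambda_S=\prod_{e\in S}(x-\beta_e)$ and $z_+=\max\{z,0\}$. For $\ell\le0$, $\cP_\ell$ is the zero space.

\paragraph{Problem setup.}
Fix a Roos presentation. Note that $\dim\cA=N-b+1$. Lemma~\ref{lem:distance} shows that
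\begin{equation}
\label{eq:basic}
\kr(\cB)\ge b,\qquad\text{and every nonzero word of $\cC$ has weight greater than $N$.}
\end{equation}
A basis of $\cB$ can be computed in polynomial time by multiplying in one factor at a time.

The received word is $r=c+y$ with $c\in\cC$. The error $y$ has support $E$, and $|E|\le t\le N/2$. To \emph{solve on $W\subseteq[n]$} means to find, by linear algebra, a vector $y'$ supported in $W$ with $r-y'\in\cC$, and to accept it only if its weight is at most $t$. By \eqref{eq:basic}, an accepted vector equals $y$. Solving on $W$ succeeds whenever $E\subseteq W$ and $W$ supports no nonzero codeword. In particular it succeeds if $E\subseteq W$ and $|W|\le N$.

\paragraph{The kernel of the syndrome.}
For $f\in\cA$ and $g\in\cB$, the syndrome
\[
\sigma(f,g):=\sum_{e=1}^n r_ef(\beta_e)g_e=\sum_{e\in E}y_ef(\beta_e)g_e
\]
is known to the decoder. So is its kernel
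\[
\cK:=\{f\in\cA:\ \sigma(f,g)=0\text{ for all }g\in\cB\}.
\]
This space contains every $f\in\cA$ that vanishes on $E$. If $|E|\le b$ it contains nothing else, because then $\cB|_E=\F^E$.

\subsection{Alternating contractions}

Let $F=[a_0|\cdots|a_{d+1}]$ be a $D\times(d+2)$ matrix with independent columns, and let $P$ be a $d\times D$ matrix. Contracting $a_0\wedge\dots\wedge a_{d+1}$ by the rows of $P$ gives the skew-symmetric matrix
\begin{equation}
\label{eq:omega}
\Omega_P(F)=\sum_{0\le j<k\le d+1}(-1)^{j+k+1}\det\big(PF[\widehat{j,k}]\big)\,\big(a_ja_k^\top-a_ka_j^\top\big),
\end{equation}
where $F[\widehat{j,k}]$ omits the columns $a_j$ and $a_k$. This expression is linear in each column of $F$.

\begin{lemma}[{\cite[Lemma 2.1 and Corollary 3.6]{Sivan}}]
\label{lem:omega}
If $PF$ has rank $d$, then $\Omega_P(F)$ has rank two and image $\ker P\cap\im F$. Otherwise $\Omega_P(F)=0$.
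\end{lemma}

\begin{proof}
The identity $\Omega_P(FG)=\det(G)\,\Omega_P(F)$ for square $G$, proved over $\mathbb R$ in \cite{Sivan}, has integer coefficients and so holds over every field. If $PF$ has rank less than $d$, every determinant in \eqref{eq:omega} vanishes. Otherwise, choose an invertible $G$ so that the first two columns of $FG$ span $\ker P\cap\im F$. Only the term $(j,k)=(0,1)$ of $\Omega_P(FG)$ survives, and its coefficient is nonzero.
\end{proof}

\section{Decoding below the inner distance}
\label{sec:light}

In this section $|E|\le b$. Put
\[
X=\cA^*\oplus\cB_1^*\oplus\dots\oplus\cB_m^*,\qquad D=\dim X,\qquad d=m-1.
\]
Evaluation at a position $e$ is a nonzero functional on each of the spaces $\cA,\cB_1,\dots,\cB_m$. These $m+1$ functionals lie in different summands of $X$. Let $F_e$ be the matrix having them as columns, and let $\cF_e=\im F_e$. For $S\subseteq[n]$,
\begin{equation}
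\label{eq:R}
R(S):=\dim\sum_{e\in S}\cF_e=\dim\cA|_S+\sum_{j=1}^m\dim\cB_j|_S .
\end{equation}

\begin{algorithm}[H]
\caption{Decoding when $|E|\le b$}
\label{alg:light}
\textbf{Input:} A Roos presentation, a received word $r$, and $t\le N/2$.
\begin{enumerate}
\item Compute $\cK$. If it contains a nonzero polynomial $f$, solve on $\{e:f(\beta_e)=0\}$ and stop.
\item Choose a uniformly random $d\times D$ matrix $P$ over the smallest extension of $\F$ with at least $2mn^2$ elements.
\item Compute $\cL_e:=\im\Omega_P(F_e)$ for every $e\in[n]$, and $\Omega:=\sum_{e=1}^n r_e\,\Omega_P(F_e)$.
\item Solve on $W:=\{e:\ \cL_e\subseteq\im\Omega\}$.
\end{enumerate}
\textbf{Output:} The error $y$, or failure.
\end{algorithm}

\begin{theorem}
\label{thm:light}
If $|E|\le b$, Algorithm~\ref{alg:light} finds $y$ with probability at least $1/2$. It runs in time $\operatorname{poly}(n,m)$.
\end{theorem}

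\begin{proof}
\textbf{Correctness.}
A nonzero $f\in\cK$ vanishes on $E$ and has fewer than $N$ roots, so Step~1 succeeds if $\cK\ne0$. Assume that $\cK=0$. Then $E\ne\emptyset$.

Each entry of $\Omega_P(F_e)$ is multilinear in the $m+1$ evaluation functionals. As a function of $e$, it is therefore a linear combination of vectors $(f(\beta_e)g_e)_e$ with $f\in\cA$ and $g\in\cB$. Such vectors are orthogonal to $c$, so
\[
\Omega=\sum_{e\in E}y_e\,\Omega_P(F_e).
\]

We claim that, with probability at least $1/2$,
\begin{equation}
\label{eq:direct}
\dim\sum_{i\in E}\cL_i\ge2|E|,
\qquad
\dim\sum_{i\in E\cup\{e\}}\cL_i\ge2|E|+1\quad\text{for every }e\notin E.
\end{equation}
First let $P$ be generic over the algebraic closure of $\F$. Then $\cL_i=\ker P\cap\cF_i$ by Lemma~\ref{lem:omega}. Theorem~\ref{thm:lovasz} bounds each dimension from below by a minimum, over partitions, of $\sum_B(R(B)-d)$. By Lemma~\ref{lem:ranks} below, a block $S\subseteq E$ contributes at least $2|S|$, and a block $S\cup\{e\}$ with $\emptyset\ne S\subseteq E$ contributes at least $2|S|+1$. The block $\{e\}$ contributes $2$. This gives \eqref{eq:direct} for generic $P$.

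Each of the at most $n$ inequalities in \eqref{eq:direct} is thus witnessed by a minor that is a nonzero polynomial in $P$. This minor has order at most $2|E|+1\le n$, and its entries have degree $d<m$. The product of the minors has degree at most $mn^2$, and the claim follows from the Schwartz--Zippel lemma.

Assume \eqref{eq:direct}. Since $\dim\cL_i\le2$, the spaces $\cL_i$ with $i\in E$ are two-dimensional and independent. Hence $\Omega=LHL^\top$, where the columns of $L$ are the union of their bases and $H$ is block diagonal with invertible $2\times2$ blocks. It follows that $\im\Omega=\bigoplus_{i\in E}\cL_i$. The second inequality in \eqref{eq:direct} now gives $W=E$, so Step~4 succeeds.

\textbf{Time complexity.}
We have $D\le(m+1)n$, and \eqref{eq:omega} has $\binom{m+1}{2}$ terms. If an extension field is needed, it has polynomial size and can be found by exhaustive search. Everything else is linear algebra.
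\end{proof}

It remains to prove the rank inequalities. The space $\cA$ may have very small Kruskal rank. What replaces Kruskal rank is the information that Step~1 did not apply.

\begin{lemma}[Subset ranks]
\label{lem:ranks}
Suppose that $\cK=0$. Let $\emptyset\ne S\subseteq E$, and let $S'$ be either $S$ or $S\cup\{e\}$ with $e\notin E$. Then
\[
R(S')-d\ge|S|+|S'|.
\]
\end{lemma}

\begin{proof}
Since $\cK=0$, no nonzero element of $\cA$ vanishes on $E$, and $\dim\cA|_E=N-b+1$. Deleting a position lowers this dimension by at most one, and $\cA$ has no common zero. Hence
\[
\dim\cA|_{S'}-1\ge(N-b-|E|+|S|)_+ .
\]
Put $z=|S'|-1$, so that $|S|-1\le z\le|E|$. We have $\dim\cB_j|_{S'}-1\ge\min\{\kappa_j,z\}$. By \eqref{eq:R} and $d=m-1$, it suffices to show that
\[
(N-b-|E|+|S|)_++\sum_{j=1}^m\min\{\kappa_j,z\}\ \ge\ z+|S|-1 .
\]
There are three cases.
\begin{itemize}
\item If at least two indices have $\kappa_j\ge z$, the left side is at least $2z\ge z+|S|-1$.
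\item If exactly one index $j$ has $\kappa_j\ge z$, the left side is at least
\[
(N-b-|E|+|S|)+z+(b-1-\kappa_j)=z+|S|-1+(N-|E|-\kappa_j).
\]
This suffices because $|E|\le N/2$ and $\kappa_j\le N/2$.
\item If no index has $\kappa_j\ge z$, the left side is at least $N-|E|+|S|-1$, and $N-|E|\ge|E|\ge z$. \qedhere
\end{itemize}
\end{proof}

\section{Decoding above the inner distance}
\label{sec:heavy}

In this section $|E|>b$. The only property of $\cB$ that we use is $\kr(\cB)\ge b$. The kernel $\cK$ may now contain polynomials that do not vanish on $E$, and the decoder will instead build up a set $Z$ of erased positions. Define the number of remaining errors and the \emph{slack} by
\[
w(Z)=|E\setminus Z|,\qquad s(Z)=N-|Z|-2w(Z).
\]
Erasing an erroneous position raises the slack by one, and erasing a correct position lowers it by one. Call $Z$ \emph{final} if $s(Z)\ge0$ and $w(Z)\le b$. Lemma~\ref{lem:finish} recovers $y$ from any final set.

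\subsection{Shifts of a space of polynomials}

For a finite-dimensional space $\cU\subseteq\F[x]$, define its two \emph{shifts} and its \emph{width} by
\[
\cU^+=\cU+x\,\cU,\qquad
\cU^-=\{f\in\cU:\ xf\in\cU\},\qquad
\omega(\cU)=\dim\cU^+-\dim\cU .
\]

\begin{lemma}[Basic properties of shifts]
\label{lem:shifts}
\leavevmode
\begin{enumerate}
\item $\dim\cU^\pm=\dim\cU\pm\omega(\cU)$. If $\cU\subseteq\cP_\ell$, then $\cU^\pm\subseteq\cP_{\ell\pm1}$.
\item If $\cU\ne0$, then $\omega(\cU)\ge1$.
\item If $\omega(\cU)=1$, then $\cU=p\,\cP_\ell$ for a nonzero polynomial $p$, where $\ell=\dim\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x\,\cU^-=\cU\cap x\,\cU$, so $\dim\cU^++\dim\cU^-=2\dim\cU$. The degree bounds are immediate. For Part~2, if $f\in\cU$ has maximal degree then $xf\notin\cU$. Part~3 is clear for $\ell=1$. For $\ell>1$, the space $\cU^-$ has dimension $\ell-1\ge1$, and $(\cU^-)^+\subseteq\cU$. By Part~2 this inclusion is an equality and $\omega(\cU^-)=1$. By induction $\cU^-=p\,\cP_{\ell-1}$, and hence $\cU=p\,\cP_\ell$.
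\end{proof}

\begin{definition}[The walk]
\label{def:walk}
A \emph{state} is a triple $(Z,\cU,h)$ with $Z\subseteq[n]$, $h\in\mathbb Z$ and $\cU\subseteq\cP_{N-|Z|+h}$. The \emph{fresh state} at $Z$ is $(Z,\cK_Z,0)$, where
\[
\cK_Z=\{f\in\F[x]:\ \Lambda_Zf\in\cK\}.
\]
For $q>1$, a \emph{$q$-step} from $(Z,\cU,h)$ is defined as follows.
\begin{itemize}
\item \emph{Shift.} If $\omega(\cU)\ge2$, move to $(Z,\cU^+,h+1)$ with probability $\frac{q}{q+1}$, and to $(Z,\cU^-,h-1)$ with probability $\frac1{q+1}$.
\item \emph{Restart.} If $\omega(\cU)=1$, write $\cU=p\,\cP_\ell$ and move to the fresh state at $Z'=Z\cup\{e:p(\beta_e)=0\}$.
\item If $\cU=0$, do not move.
\end{itemize}
\end{definition}

The bias $q$ will decrease over time. For an integer $0\le k\le N$, let $\nu_k$ be the largest positive integer $\nu$ with $(1+2/\nu)^k\ge\nu$, and put $q_k=1+2/\nu_k$. Then
\begin{equation}
\label{eq:param}
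1\le\nu_k\le2N,\qquad q_k\le3,\qquad \nu_k\le q_k^{\,k}\le(\nu_k+1)^2 .
\end{equation}
Indeed, $\nu=1$ is admissible. If $\nu\ge2k$ then $(1+2/\nu)^k<3$, so $\nu_k\le\max\{2,2k\}$. The last inequality follows from $1+\frac2\nu\le(1+\frac2{\nu+1})^2$ and the fact that $\nu_k+1$ is not admissible.

\subsection{A decoding algorithm under the Roos condition}

\begin{algorithm}[H]
\caption{Decoding when $|E|>b$}
\label{alg:heavy}
\textbf{Input:} A Roos presentation, a received word $r$, and $t\le N/2$. Let $\tau_{\max}=10^5N^9$.
\begin{enumerate}
\item Start in the fresh state at $Z=\emptyset$, and set $k=N-2t$.
\item While $k<N$, perform the following \emph{stage}.
\begin{enumerate}
\item Choose $\tau$ uniformly from $\{0,1,\dots,\tau_{\max}\}$.
\item Make $\tau$ consecutive $q_k$-steps from the current state. After every restart, run the procedure of Lemma~\ref{lem:finish} on the new set $Z$, and stop if it finds $y$.
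\item Replace $k$ by $2k+1$, keeping the current state.
\end{enumerate}
\end{enumerate}
\textbf{Output:} The error $y$, or failure.
\end{algorithm}

The analysis follows two integers that depend on $E$ and are hidden from the algorithm. For a state $(Z,\cU,h)$, let $\cU^\circ$ be the subspace of polynomials in $\cU$ that vanish on $E\setminus Z$. Define the \emph{margins}
\[
v=2\dim\cU^\circ-\dim\cU,\qquad u=v-h .
\]
Call the state \emph{$k$-safe} if $u\ge k+1$ and $v\ge1$.

\begin{theorem}
\label{thm:heavy}
If $|E|>b$, Algorithm~\ref{alg:heavy} finds $y$ with probability at least $(10^9N^{13})^{-J}$, where $J$ is as in Theorem~\ref{thm:main}. It runs in time $\operatorname{poly}(n,m)$.
\end{theorem}

\begin{proof}
\textbf{Correctness.}
We have $s(\emptyset)\ge N-2t$ and $w(\emptyset)>b$. By Lemma~\ref{lem:margins}(1) below, the initial state is $(N-2t)$-safe.

Suppose that a stage with parameter $k$ begins in a $k$-safe state. By Lemma~\ref{lem:stage}, with probability at least $10^{-3}N^{-4}$ a sequence of $q_k$-steps reaches, within time $\tau_{\max}$, a state that has a final set or is $(2k+1)$-safe. The length $\tau$ of the stage is independent of these steps, and equals the first such time with probability $1/(\tau_{\max}+1)$. A final set can only be created by a restart, and the algorithm then finds $y$. So, with probability at least $(10^9N^{13})^{-1}$, either $y$ is found or the stage ends in a $(2k+1)$-safe state.

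The quantity $k+1$ starts at $\Delta-2t$ and doubles in each stage, so there are $J$ stages. At the end $k\ge N$, and no state is $k$-safe by Lemma~\ref{lem:margins}(2). Hence, if all the stages go well, one of them finds $y$.

\textbf{Time complexity.}
There are at most $J\tau_{\max}$ steps, and $J=O(\log\Delta)$. Every polynomial that occurs has degree less than $N+J\tau_{\max}$. Each step is linear algebra on such polynomials, together with evaluation at the points $\beta_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:light} once. If $t>b$, also run Algorithm~\ref{alg:heavy} independently $(10^9N^{13})^J=\Delta^{O(J)}$ times. By Theorems~\ref{thm:light} and~\ref{thm:heavy}, the error is found with probability at least $1/2$. Both algorithms output only vectors accepted by solving on a set, so an output is never wrong.
\end{proof}

We now describe how the margins evolve.

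\begin{lemma}[Margins]
\label{lem:margins}
Consider a state $(Z,\cU,h)$ with margins $u,v$, and put $\gamma=N-|Z|+h-\dim\cU$.
\begin{enumerate}
\item If the state is fresh and $w(Z)\ge b$, then $u=v\ge s(Z)+1$.
\item If $v\ge1$, then $\cU\ne0$ and $0\le\gamma\le N-u$. In particular $u\le N$.
\item There is an integer $\delta$ such that the margins $u^\pm,v^\pm$ of $(Z,\cU^\pm,h\pm1)$ satisfy
\[
u^\pm\ge u\pm(\delta-1),\qquad v^\pm\ge v\pm\delta .
\]
\item If $\omega(\cU)=1$ and $v\ge1$, the set $Z'$ produced by the restart satisfies $s(Z')\ge u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $w=w(Z)$. Every polynomial in $\cA$ that vanishes on $Z\cup E$ lies in $\cK$, and its quotient by $\Lambda_Z$ lies in $\cU^\circ$. Therefore
\[
\dim\cU^\circ\ge(N-b+1)-|Z|-w .
\]
For $f\in\cU=\cK_Z$, the vector $\big(y_e\Lambda_Z(\beta_e)f(\beta_e)\big)_{e\in E\setminus Z}$ is orthogonal to $\cB|_{E\setminus Z}$, which has dimension at least $b$. This vector is zero exactly when $f\in\cU^\circ$. Therefore
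\[
\dim\cU-\dim\cU^\circ\le w-b .
\]
Subtracting gives $v\ge N-|Z|-2w+1$, and $u=v$ because $h=0$.

(2) We have $1\le v\le\dim\cU$. Since $0\ne\cU\subseteq\cP_{N-|Z|+h}$, we get $\gamma\ge0$. Also $\gamma\le N+h-v=N-u$.

(3) The definitions give $(\cU^\circ)^\pm\subseteq(\cU^\pm)^\circ$. Apply Lemma~\ref{lem:shifts}(1) to both $\cU^\circ$ and $\cU$, and take $\delta=2\omega(\cU^\circ)-\omega(\cU)$.

(4) Write $\cU=p\,\cP_\ell$. A product $pf$ vanishes on $E\setminus Z$ exactly when $f$ vanishes on $E\setminus Z'$. As $v\ge1$ forces $\cU^\circ\ne0$, we obtain $\dim\cU^\circ=\ell-w(Z')$ and $v=\ell-2w(Z')$. Moreover $\deg p+\ell\le N-|Z|+h$ and $|Z'|\le|Z|+\deg p$. Thus $\ell\le N-|Z'|+h$, which gives $v\le s(Z')+h$.
\end{proof}

For an integer $k\ge0$ and a real $q>1$, define the potential
\[
Y(u,v)=\big(q^{u-k}-1\big)_+\,\big(1-q^{-v}\big)_+ .
\]
It is nondecreasing in each variable, and it is positive exactly on the $k$-safe states. The next lemma is where it matters that $\delta$ is an integer.

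\begin{lemma}[Shifts do not lose potential]
\label{lem:potential}
For all integers $u,v,\delta$,
\[
\frac q{q+1}\,Y(u+\delta-1,\,v+\delta)+\frac1{q+1}\,Y(u-\delta+1,\,v-\delta)\ \ge\ Y(u,v).
\]
\end{lemma}

\begin{proof}
We may assume that $a:=u-k\ge1$ and $v\ge1$, since otherwise the right side is zero.

Suppose first that $|\delta-1|\le a$. At both new points the factor $q^{u-k}-1$ is nonnegative, so $Y$ is at least the same product taken without positive parts. At $(u,v)$ this product is
\[
Y(u,v)=q^a+q^{-v}-q^{a-v}-1 .
\]
Let $\phi(z)=(q^{1+z}+q^{-z})/(q+1)$. Averaging the four terms separately, the left side is at least
\[
q^a\phi(\delta-1)+q^{-v}\phi(-\delta)-q^{a-v}\phi(-1)-1 .
\]
The function $\phi$ is convex and $\phi(-1)=\phi(0)=1$, so $\phi(z)\ge1$ at every integer $z$. This proves the inequality.

Now suppose that $|\delta-1|>a$. Then $\delta\ge3$ or $\delta\le-1$, so $\delta$ and $\delta-1$ have the same sign. At one of the two new points, $v$ increases and $u$ increases by more than $a$. The potential there is at least
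\[
(q^{2a}-1)(1-q^{-v})=(q^a+1)\,Y(u,v)\ge(q+1)\,Y(u,v),
\]
and this point has weight at least $1/(q+1)$.
\end{proof}

\begin{lemma}[One stage]
\label{lem:stage}
Let $0\le k<N$. Call a state a \emph{target} if its set $Z$ is final or if it is $(2k+1)$-safe. From any $k$-safe state, a sequence of $q_k$-steps reaches a target within $\tau_{\max}$ steps with probability at least $10^{-3}N^{-4}$.
\end{lemma}

\begin{proof}
Write $q=q_k$ and $\nu=\nu_k$, and let $Y_i$ be the potential after $i$ steps. We may assume that the initial state is not a target. Let $\theta$ be the first time at which either the potential is zero, or a target can be reached in one step.

No state up to and including time $\theta$ is a target. Each of them has $v\le0$ or $u\le2k+1$. By \eqref{eq:param},
\begin{equation}
\label{eq:Ybounds}
Y_i\le q^{k+1}\le3(\nu+1)^2\le27N^2\quad(i\le\theta),
\qquad
Y_0\ge\frac{(q-1)^2}{q}\ge\frac1{3N^2}.
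\end{equation}
Before time $\theta$ the state is $k$-safe, so $\cU\ne0$ and the step is a shift or a restart.

\emph{The potential drifts upward.}
A shift does not decrease the expected potential, by Lemma~\ref{lem:margins}(3), monotonicity of $Y$, and Lemma~\ref{lem:potential}. Consider a restart made before time $\theta$, from a state with margins $u\ge k+1$ and $v\ge1$. By Lemma~\ref{lem:margins}(4), $s(Z')\ge u>0$. Since $Z'$ is not final, $w(Z')>b$. By Lemma~\ref{lem:margins}(1), both new margins are at least $u+1$. The old potential is at most $q^{u-k}-1$, and the new one is at least
\[
(q^{u+1-k}-1)(1-q^{-u-1})\ge q^{u+1-k}-1-q^{-k}.
\]
So the restart increases the potential by at least
\[
(q-1)-q^{-k}\ \ge\ \frac2\nu-\frac1\nu=\frac1\nu .
\]
Put $\theta'=\min\{\theta,\tau_{\max}\}$, and let $\rho$ be the number of restarts among the first $\theta'$ steps. Summing the conditional increments,
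\begin{equation}
\label{eq:drift}
Y_0+\Ex[\rho]/\nu\ \le\ \Ex[Y_{\theta'}]\ \le\ 27N^2 .
\end{equation}
In particular $\Ex[\rho]\le54N^3$.

\emph{The walk stops soon.}
Consider the codimension $\gamma$ of Lemma~\ref{lem:margins}. It lies in $[0,N]$ at every $k$-safe state. This includes the initial state, and the states just before and just after each of the $\rho$ restarts. It is also nonnegative after any shift of a nonzero space, by Lemma~\ref{lem:shifts}(1). Hence $\gamma\ge0$ at time $\theta'$.

The shift to $\cU^\pm$ changes $\gamma$ by $\mp(\omega(\cU)-1)$. Since $\omega(\cU)\ge2$, the expected change is at most $-\frac{q-1}{q+1}=-\frac1{\nu+1}$. A restart increases $\gamma$ by at most $N$. Therefore
\[
0\le N+N\,\Ex[\rho]-\frac{\Ex[\theta'-\rho]}{\nu+1}.
\]
This gives $\Ex[\theta']\le3N^2(1+54N^3)+54N^3\le219N^5$.

\emph{Conclusion.}
By \eqref{eq:Ybounds} and \eqref{eq:drift}, $\Pr[Y_{\theta'}>0]\ge1/(81N^4)$. By Markov's inequality,
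\[
\Pr[\theta'=\tau_{\max}]\le\frac{219N^5}{10^5N^9}\le\frac1{162N^4}.
\]
So with probability at least $1/(162N^4)$ we have $\theta<\tau_{\max}$ and $Y_\theta>0$. In that event a target can be reached in one more step. Every possible step has probability at least $1/(q+1)\ge1/4$, and $4\cdot162<10^3$.
\end{proof}

\section{A final set determines the error}
\label{sec:finish}

The last step divides the erased positions between $\cA$ and $\cB$.

\begin{lemma}
\label{lem:finish}
There is a deterministic polynomial-time procedure that takes $r$ and a set $Z$, and either returns $y$ or reports failure. It returns $y$ whenever $|E|\ge b$ and $Z$ is final.
\end{lemma}

\begin{proof}
The procedure tries every integer $w$ with $0\le w\le b$ and $b-w\le|Z|$. It splits $Z=Z_1\sqcup Z_2$ arbitrarily with $|Z_2|=b-w$. It then looks for a nonzero $f\in\cA$ such that
\begin{equation}
\label{eq:finish}
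f\text{ vanishes on }Z_1,\qquad
\sigma(f,g)=0\text{ for every }g\in\cB\text{ that vanishes on }Z_2 .
\end{equation}
If there is one, it solves on $W=Z_2\cup\{e:f(\beta_e)=0\}$.

Suppose that $|E|\ge b$ and $Z$ is final. The value $w=w(Z)$ is tried, because $|Z|+w(Z)\ge|E|\ge b$. For this value, $Z_2\cup(E\setminus Z)$ has exactly $b$ elements. The words of $\cB$ that vanish on $Z_2$ therefore take arbitrary values on $E\setminus Z$. So \eqref{eq:finish} holds exactly when $f$ vanishes on $Z_1\cup(E\setminus Z)$. Since $s(Z)\ge0$, this set has size
\[
|Z|+2w-b\le N-b<\dim\cA .
\]
Hence a nonzero solution $f$ exists, and every such solution gives $E\subseteq W$.

Finally, let $c'\in\cC$ be supported in $W$. The vector $(c'_ef(\beta_e))_e$ is orthogonal to $\cB$ and supported in $Z_2$. As $|Z_2|\le b$, it is zero. Thus $c'$ is supported on the fewer than $N$ roots of $f$, and $c'=0$ by \eqref{eq:basic}. Solving on $W$ therefore returns $y$.
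\end{proof}

\section{Uniqueness proof}
\label{sec:unique}

For completeness we prove \eqref{eq:basic}. The result is Roos's \cite{Roos}, and the argument is that of van Lint and Wilson \cite{vLW}.

\begin{lemma}
\label{lem:distance}
In a Roos presentation, $\kr(\cB)\ge b$, and every nonzero word of $\cC$ has weight greater than $N$.
\end{lemma}

\begin{proof}
Take a position $e$ and $b-1$ other positions. Split the latter into sets $S_j$ of size $\kappa_j$. Each $\cB_j$ has a word equal to $1$ at $e$ and to $0$ on $S_j$. The product of these words is $1$ at $e$ and $0$ on the other $b-1$ positions. Hence $\kr(\cB)\ge b$.

Suppose that $c'\in\cC$ has support $I$ with $1\le|I|\le N$. The spaces $\cA|_I$ and $\cB|_I$ are orthogonal under the nondegenerate diagonal form with weights $c'_e$, so
\[
\dim\cA|_I+\dim\cB|_I\le|I| .
\]
If $|I|\le b$, then $\dim\cB|_I=|I|$ and $\dim\cA|_I\ge1$, a contradiction. If $|I|>b$, then $\dim\cB|_I\ge b$. Also $\cP_N|_I=\F^I$ and $\cA$ has codimension $b-1$ in $\cP_N$, so $\dim\cA|_I\ge|I|-b+1$. This is again a contradiction.
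\end{proof}

\section{Digest: a geometric perspective}
\label{sec:digest}

This section is informal, and nothing above depends on it.

\subsection{Peterson's algorithm}

Take $b=1$, $\cA=\cP_N$, and $\cB$ the constant words. The kernel $\cK$ is a hyperplane, and its successive downward shifts are the kernels of the Hankel matrices of syndromes. After $|E|-1$ shifts, only multiples of $\Lambda_E$ remain. The space then has width one, and its common zeros are the errors. In this language, Peterson's algorithm \cite{Peterson} is the walk that always moves down.

With holes, moving down is no longer safe. Each downward shift widens every hole, and the multiples of $\Lambda_E$ may disappear before the other polynomials do. Moving up closes holes, but it also raises degrees and may fill the whole ambient space. The margin $v$ guards against the first danger, and the margin $u$ against the second.

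\subsection{A comparison to the alternating algorithm}

Sivan's algorithm \cite{Sivan} has two parts. A first contraction produces a direct sum of planes, one for each term. A second contraction, drawn from the kernel of the first, produces a regular pencil whose eigenvalues tell the planes apart. Algorithm~\ref{alg:light} needs only the first part, because a decoder knows the $n$ candidate planes and can test each of them. This is why Lemma~\ref{lem:ranks} can afford to be weaker, by one, than the Lovitz--Petrov inequality on subsets of $E$.

For heavier errors we have no such direct sum. We again pass to a kernel and study a pencil on it, namely the maps $f\mapsto f$ and $f\mapsto xf$ from $\cU$ to $\cU^+$. This pencil is singular, with $\omega(\cU)$ Kronecker blocks, and the walk discards or merges blocks until one is left. In place of directness we have a majority: by Lemma~\ref{lem:margins}(1), the polynomials vanishing on $E$ make up more than half the dimension of $\cK$. If $\delta\ge1$, moving up hurts neither margin. If $\delta\le0$, moving down hurts neither. The decoder cannot tell which case holds, and Lemma~\ref{lem:potential} shows that a coin toss is good enough.

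\paragraph{Earlier ideas behind the walk.}
Replacing a space by its sum or its intersection with a translate is the linear form of Dyson's transform, used by Hou, Leung and Xiang \cite{HLX} to prove a Kneser theorem for field extensions. Majorities of correct over incorrect locators drive the voting algorithm of Feng and Rao \cite{FR}. Measuring the progress of a random walk against an unknown solution is familiar from Sch\"oning's algorithm for satisfiability \cite{Schoening}.

\paragraph{Where the logarithm comes from.}
A restart gains one unit of $u$, but forgets any excess of $v$ over $u$. The bias $q_k$ is chosen so that the gain outweighs the loss. Under this bias we can only guarantee an inverse-polynomial probability of doubling $u$, and at the exact radius there are about $\log_2\Delta$ doublings. We do not know how to avoid this cost.

\section{Appendix}

We need one inequality from Lov\'asz's theorem on generic sections. As we use it in positive characteristic, we include a proof.

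\begin{theorem}[Lov\'asz \cite{Lovasz}]
\label{thm:lovasz}
Let $\mathbb K$ be an infinite field, let $(\cF_i)_{i\in I}$ be a nonempty finite family of subspaces of $\mathbb K^D$, and put $R(S)=\dim\sum_{i\in S}\cF_i$. For all $P$ in a nonempty Zariski-open subset of $\mathbb K^{d\times D}$,
\[
\dim\sum_{i\in I}(\ker P\cap\cF_i)\ \ge\ \min_{\Pi}\sum_{B\in\Pi}\big(R(B)-d\big),
\]
where $\Pi$ ranges over the partitions of $I$ into nonempty blocks.
\end{theorem}

\begin{proof}
We use induction on $|I|$. Let $\mathcal R$ be the space of tuples $(a_i)\in\bigoplus_i\cF_i$ with $\sum_ia_i=0$, and define
\[
\Gamma_P:\mathcal R\to(\mathbb K^d)^I,\qquad (a_i)\mapsto(Pa_i).
\]
Choose $P$ so that $\Gamma_P$ has the largest possible rank and the theorem holds at $P$ for all proper subfamilies. These are finitely many nonempty open conditions. Put $\cL_i=\ker P\cap\cF_i$. Then $\ker\Gamma_P$ is the space of linear relations among the $\cL_i$. Since $\dim\cL_i\ge\dim\cF_i-d$ and $\dim\mathcal R=\sum_i\dim\cF_i-R(I)$,
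\[
\dim\sum_i\cL_i=\sum_i\dim\cL_i-\dim\ker\Gamma_P\ \ge\ R(I)-\big(d|I|-\rank\Gamma_P\big).
\]
The quantity in parentheses is the dimension of the space of tuples $(\lambda_i)$ of functionals on $\mathbb K^d$ that annihilate $\im\Gamma_P$. If every such tuple is constant in $i$, this dimension is at most $d$, and the partition with one block proves the theorem. This covers $|I|=1$.

Otherwise, take a nonconstant annihilating tuple and $z\in\mathbb K^d$ such that the scalars $\mu_i=\lambda_i(z)$ are not all equal. For every matrix $Q$ we have $\Gamma_Q(\ker\Gamma_P)\subseteq\im\Gamma_P$, since otherwise $\Gamma_P+\epsilon\Gamma_Q$ would have larger rank for all but finitely many $\epsilon$. Apply this with $Q=z\xi^\top$ for arbitrary $\xi\in\mathbb K^D$. For $(a_i)\in\ker\Gamma_P$ we get $\xi^\top\sum_i\mu_ia_i=0$, and hence $(\mu_ia_i)\in\ker\Gamma_P$.

Thus $\ker\Gamma_P$ is invariant under the diagonal operator $(\mu_i)$, and so under its spectral projectors. Let $I_1,\dots,I_\ell$ be the level sets of $i\mapsto\mu_i$, where $\ell\ge2$. Every relation among the $\cL_i$ splits into relations within these sets, so
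\[
\sum_{i\in I}\cL_i=\bigoplus_{j=1}^\ell\ \sum_{i\in I_j}\cL_i .
\]
Apply the induction hypothesis to each $I_j$ and combine the partitions.
\end{proof}

\subsection{Relation to cyclic codes}

\begin{proposition}
\label{prop:cyclic}
Let $i_1$ be a unit modulo $n$, let $M$ be a nonempty set of integers, and suppose that
\[
T\supseteq i_1M+T_1+\dots+T_m,
\]
where $\cC(T_j)$ has minimum distance at least $\kappa_j+2\ge2$. Put $N=|M|+\sum_j\kappa_j$. If $M\subseteq\{0,\dots,N-1\}$, $N<n$, and every $\kappa_j\le N/2$, then $\cC(T)$ is contained in a code that has a Roos presentation with these $\kappa_j$ and designed distance $N+1$.
\end{proposition}

\begin{proof}
Take $\beta_e=\zeta^{i_1e}$ and let $\cA$ be the span of the monomials $x^i$ with $i\in M$. The points $\beta_e$ are distinct and nonzero, so $\cA$ has no common zero among them. Let $\cB_j$ be the span of the vectors $(\zeta^{ie})_e$ with $i\in T_j$. Then $\cB_j^\perp=\cC(T_j)$ has no nonzero word of weight at most $\kappa_j+1$, which means that $\kr(\cB_j)>\kappa_j$. The parity checks of the presented code are spanned by the vectors $(\zeta^{ie})_e$ with $i\in i_1M+T_1+\dots+T_m\subseteq T$.
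\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:roos} and~\ref{cor:sumset}]
If $\Delta>n$, the code is zero and there is nothing to decode. For Corollary~\ref{cor:roos} this is Roos's theorem, and for Corollary~\ref{cor:sumset} it follows from the first paragraph of the proof of Lemma~\ref{lem:distance}. So assume that $N=\Delta-1<n$.

For Corollary~\ref{cor:roos}, apply Proposition~\ref{prop:cyclic} with $m=b$. Take $T_1=\{i_0\}$ with $\kappa_1=0$, and $T_j=\{0,i_2\}$ with $\kappa_j=1$ for $2\le j\le b$. The latter codes have distance at least $3$ because $i_2$ is a unit. Then $N=|M|+b-1$, and $N\ge2$ whenever some $\kappa_j=1$. In Theorem~\ref{thm:main}, $J\le\lceil\log_2(1/\varepsilon)\rceil$ if $t\le(1-\varepsilon)\Delta/2$, and $J\le\lceil\log_2\Delta\rceil$ always.

For Corollary~\ref{cor:sumset}, take $M=\{0\}$ and $i_1=1$. Then $N=b$, so $t\le b$ and the last sentence of Theorem~\ref{thm:main} applies.
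\end{proof}

\end{document}
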